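# Which measure algebras add destructible gaps, and how many?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschorn proved that a nonseparable measure algebra adds a destructible $(\omega_1,\omega_1)$-gap, and that one random real suffices under CH. We show that an atomless measure algebra adds an *independent family of $2^{\aleph_1}$ destructible gaps* whenever it is nowhere separable or $\operatorname{add}(\mathcal N)=\aleph_1$. Under the P-ideal dichotomy this hypothesis is necessary, even for one gap. With no hypothesis, every atomless measure algebra adds a Souslin $(\operatorname{add}(\mathcal N),\operatorname{add}(\mathcal N))$-gap. Finally, one random real adds a T-gap under CH, whereas under PFA no measure algebra does.

## 1. Introduction

### Definitions

A *partial function* is a partial map from $\omega$ to $2$, identified with its graph. A *conflict* of $f$ and $g$ is a point of both domains where they differ. They are *compatible* if they have no conflict.

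Let $\lambda$ be regular and uncountable. A *$\lambda$-pregap* is a sequence $\mathcal G=(f_\alpha)_{\alpha<\lambda}$ of partial functions with $f_\alpha\subseteq^*f_\beta$ for $\alpha<\beta$. A function $g$ *separates* $\mathcal G$ if $f_\alpha\subseteq^*g$ for all $\alpha$. If there is no such $g$, then $\mathcal G$ is a *$\lambda$-gap*. This is the usual notion of a $(\lambda,\lambda)$-gap in $\mathcal P(\omega)/\mathrm{Fin}$, with sides $f_\alpha^{-1}\{0\}$ and $f_\alpha^{-1}\{1\}$. Indeed, neither side of a gap can be eventually constant modulo finite sets.

A pregap is *Souslin* if every uncountable set of indices contains $\alpha\ne\beta$ with $f_\alpha,f_\beta$ compatible. An $\omega_1$-gap is Souslin exactly when it is *destructible*, that is, separated in some $\omega_1$-preserving forcing extension (Kunen, Woodin; see [Sc]).

An $\omega_1$-gap is a *T-gap* if every uncountable set of indices contains $\alpha<\beta$ with $f_\alpha\subseteq f_\beta$. T-gaps are destructible. Lopez and Todorčević [LT] showed that there may be destructible gaps but no T-gaps.

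For an $\omega_1$-pregap $\mathcal G$, let $\mathbb H_0(\mathcal G)$ be the poset of finite $F\subseteq\omega_1$ such that the $f_\alpha$, $\alpha\in F$, are pairwise compatible, ordered by reverse inclusion. Define $\mathbb H_1(\mathcal G)$ in the same way with "pairwise incompatible". Following Yorioka [Y], a family $(\mathcal G_i)_{i\in I}$ of destructible gaps is *independent* if the finite support product $\prod_{i\in I}\mathbb H_{e(i)}(\mathcal G_i)$ is ccc for every $e:I\to2$.

For an independent family, restrict each factor below a condition forcing its generic set to be uncountable. The resulting ccc forcing separates any prescribed subfamily and makes all the remaining gaps indestructible.

All measure algebras below are probability algebras. One is *nowhere separable* if none of its nonzero principal ideals is separable. We write $\operatorname{add}(\mathcal N)$ for the additivity of Lebesgue measure, always computed in the ground model.

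### Previous results

To my knowledge, the best results on destructible gaps in measure algebra extensions are Hirschorn's.

* Every nowhere separable measure algebra adds a destructible gap. This is the main theorem of [H3]. Consequently there is a destructible gap if Lebesgue measure extends to all sets of reals.
* Under CH, one random real adds a destructible gap [H2].
* Under $\mathrm{MA}_{\aleph_1}$, a separable measure algebra adds none [H1].

Independent families were constructed from $\diamondsuit$ by Yorioka [Y], and later from a fully capturing construction scheme (see [C]). Such schemes exist under $\diamondsuit$ and after adding $\aleph_1$ Cohen reals.

### New results

**Theorem A.** *Let $\mathbb B$ be an atomless measure algebra. Suppose that $\mathbb B$ is nowhere separable or that $\operatorname{add}(\mathcal N)=\aleph_1$. Then $\mathbb B$ forces that there is an independent family of $2^{\aleph_1}$ destructible gaps.*

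Here $2^{\aleph_1}$ is computed in the extension, so the family has the largest possible size. Theorem A strengthens the conclusions of both [H3] and [H2]. It also weakens CH in [H2] to the assumption that the smallest invariant in Cichoń's diagram is $\aleph_1$.

**Corollary.** *If Lebesgue measure extends to a measure on all sets of reals, there is an independent family of $2^{\aleph_1}$ destructible gaps.*

If the length of the gap may vary, no hypothesis is needed.

**Theorem B.** *Every atomless measure algebra forces that there is a Souslin $(\lambda,\lambda)$-gap, where $\lambda=\operatorname{add}(\mathcal N)$.*

For example, one random real over a model of PFA adds an $(\omega_2,\omega_2)$-gap, although the ground model has none.

Let $(*)$ be the following form of the P-ideal dichotomy of Abraham and Todorčević [AT]. It follows from PFA and is consistent with CH.

> $(*)$ Let $\mathcal I$ be an ideal of countable subsets of $\omega_1$ containing the finite sets. Suppose $\mathcal I$ is a P-ideal, that is, countably directed under $\subseteq^*$. Then there is an uncountable $X\subseteq\omega_1$ such that either every countable subset of $X$ is in $\mathcal I$, or no infinite subset of $X$ is in $\mathcal I$.

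**Theorem C.** *Assume $(*)$. For an atomless measure algebra $\mathbb B$ the following are equivalent.*

1. *$\mathbb B$ is nowhere separable or $\operatorname{add}(\mathcal N)=\aleph_1$.*
2. *$\mathbb B$ forces that there is an independent family of $2^{\aleph_1}$ destructible gaps.*
3. *$\mathbb B$ forces that there is a destructible gap.*

Table 2 of [H3] records that $(*)$ does not decide whether one random real adds a destructible gap. Theorem C identifies exactly what decides it.

**Theorem D.**

(a) *Assume $(*)$ and $\operatorname{add}(\mathcal N)>\aleph_1$. Then every measure algebra forces that there are no T-gaps.*

(b) *Assume CH. Then every atomless measure algebra adds a T-gap.*

By (a), "destructible gap" cannot be replaced by "T-gap" in Theorem A. Since $\diamondsuit$ and fully capturing schemes both yield T-gaps [LT], part (a) also shows that the earlier constructions of independent families do not give Theorem A.

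The idea of making conflicts summably improbable is Hirschorn's [H3]. The main new tool is Proposition 5(b), which produces *exactly one* conflict, in a prescribed part of the gap. The use of unbounded chains of slaloms is in the spirit of Farah's gaps in analytic quotients [F].

### Standard facts used

* **Maharam's theorem.** Let $\mathbb B_\kappa$ be the measure algebra of $2^\kappa$. An atomless measure algebra has a maximal antichain below each member of which it is isomorphic to some $\mathbb B_\kappa$ with $\kappa$ infinite. It is nowhere separable exactly when all these $\kappa$ are uncountable.
* **Knaster's property.** Every uncountable family of nonzero elements of a measure algebra has an uncountable pairwise compatible subfamily.
* **Bartoszyński's theorem** (see [B, §5]). Say that $\Phi$ has *width* $h$ if $|\Phi(n)|\le h(n)$ for all $n$, and *captures* $x$ if $x(n)\in\Phi(n)$ for almost all $n$. If $h(n)\to\infty$, then $\operatorname{add}(\mathcal N)$ is the least size of a subset of $\omega^\omega$ not captured by a single $\Phi$ of width $h$. Also, $\operatorname{add}(\mathcal N)$ is regular, uncountable and at most $\mathfrak b$.
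* **The free set lemma.** If $X\subseteq\omega_1$ is uncountable and $F(\beta)$ is finite for $\beta\in X$, there is an uncountable $X'\subseteq X$ with $\alpha\notin F(\beta)$ for all $\alpha<\beta$ in $X'$.
* **Hausdorff's independent sets.** There are $2^{\aleph_1}$ subsets of $\omega_1$, none of which is covered, modulo a countable set, by finitely many of the others.

## 2. Free systems

For a pregap $\mathcal G$, let $\mathbb S(\mathcal G)$ be the set of partial functions $s$ with $s=^*f_\alpha$ for some $\alpha$, ordered by reverse inclusion. If two conditions are compatible as functions, their union is a condition. The following lemma is standard.

**Lemma 1.**

(a) *If $\mathcal G$ is a Souslin pregap, then $\mathbb S(\mathcal G)$ is ccc and forces that $\mathcal G$ is separated.*

(b) *If $\mathcal G$ is a separated $\omega_1$-pregap, then $\mathbb H_0(\mathcal G)$ is $\sigma$-centered.*

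(c) *If $\mathcal G_1,\dots,\mathcal G_d$ are $\omega_1$-gaps, then $\prod_r\mathbb H_1(\mathcal G_r)$ is ccc.*

*Proof.* (a) Given uncountably many conditions $s_i=^*f_{\alpha_i}$, we may assume that for a fixed $k$ each $s_i$ coincides with $f_{\alpha_i}$ on $[k,\omega)$, and that $s_i{\restriction}k$ is constant. The Souslin property gives two compatible conditions. If $s=^*f_\alpha$ and $\beta>\alpha$, then $s$ has an extension almost equal to $f_\beta$. So the union of the generic filter separates $\mathcal G$.

(b) Let $g\in2^\omega$ separate $\mathcal G$. For each condition $F$, the function $\bigcup_{\alpha\in F}f_\alpha$ is contained in a finite modification of $g$. Conditions assigned the same modification form a centered set.

(c) Take $\aleph_1$ conditions. We may assume that they form a $\Delta$-system in each coordinate, with petals all empty or all nonempty. Consider a coordinate with gap $(f_\alpha)$ and nonempty petals $P_i$, and put
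$$h_i=\bigcap_{\alpha\in P_i}f_\alpha=^*f_{\min P_i}.$$
For uncountable $X\subseteq\omega_1$, let $R_X$ be the set of pairs that belong to $h_i$ for uncountably many $i\in X$. Then $h_i\subseteq R_X$ for all but countably many $i\in X$. Hence $R_X$ almost contains every $f_\alpha$.

If $X,Y$ are uncountable, it follows that $R_X\cap R_Y$ is not a function. So there are $u$ and uncountable $X'\subseteq X$, $Y'\subseteq Y$ with $h_i(u)=0$ for $i\in X'$ and $h_j(u)=1$ for $j\in Y'$. Start with disjoint $X,Y$ and refine in this way once for each coordinate with nonempty petals. Any $i,j$ from the two resulting sets index compatible conditions. ∎

**Definition 2.** A *free system* is a Souslin $\omega_1$-pregap $(f_\alpha)$ with *labellings* $l_\alpha:\operatorname{dom}f_\alpha\to\alpha$ such that:

* **(F1)** If $\xi<\alpha<\beta$, then $l_\alpha\subseteq^*l_\beta$ and $l_\alpha^{-1}\{\xi\}=^*l_\beta^{-1}\{\xi\}$.
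* **(F2)** Let $Y\subseteq\omega_1$ be uncountable, and let $\xi<\alpha_\xi<\omega_1$ for $\xi\in Y$. Then there are distinct $\xi,\eta\in Y$ such that $f_{\alpha_\xi}$ and $f_{\alpha_\eta}$ have exactly one conflict $u$, and $l_{\alpha_\xi}(u)=\xi$, $l_{\alpha_\eta}(u)=\eta$.

For $Z\subseteq\omega_1$ put $f^Z_\alpha=f_\alpha{\restriction}l_\alpha^{-1}[Z]$ and $\mathcal G_Z=(f^Z_\alpha)_{\alpha<\omega_1}$. This is a pregap by (F1), and it is Souslin because $f_\alpha^Z\subseteq f_\alpha$.

**Proposition 3.** *Suppose there is a free system. If $W\setminus Z$ is uncountable, then $\mathbb S(\mathcal G_Z)$ forces that $\mathcal G_W$ is a gap. Consequently there is an independent family of $2^{\aleph_1}$ destructible gaps.*

*Proof.* Suppose that $s$ forces that $\dot g$ separates $\mathcal G_W$. For each $\xi\in W\setminus Z$, choose an extension $s_\xi$ of $s$ deciding a point beyond which $f^{\{\xi\}}_{\xi+1}$ is contained in $\dot g$. Extend it further so that $s_\xi=^*f^Z_{\alpha_\xi}$ with $\alpha_\xi>\xi$. By (F1) there is $k_\xi$ such that $s_\xi$ and $f^Z_{\alpha_\xi}$ coincide on $[k_\xi,\omega)$ and
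$$s_\xi\Vdash f^{\{\xi\}}_{\alpha_\xi}{\restriction}[k_\xi,\omega)\subseteq\dot g.$$
Pass to an uncountable $Y\subseteq W\setminus Z$ on which $k_\xi=k$, $s_\xi{\restriction}k$ and $f_{\alpha_\xi}{\restriction}k$ are constant. Take $\xi,\eta,u$ from (F2). Then $u\ge k$.

Since $\xi\notin Z$, the only conflict $u$ lies outside the domain of $f^Z_{\alpha_\xi}$. Thus $s_\xi\cup s_\eta$ is a condition. It forces both $\dot g(u)=f_{\alpha_\xi}(u)$ and $\dot g(u)=f_{\alpha_\eta}(u)$, a contradiction.

In particular, $\mathcal G_W$ is a destructible gap for every uncountable $W$. Let $(Z_i)_{i<2^{\aleph_1}}$ be Hausdorff's family. A finite support product is ccc if all its finite subproducts are. So it suffices to consider
$$\prod_{i\in F_0}\mathbb H_0(\mathcal G_{Z_i})\times\prod_{i\in F_1}\mathbb H_1(\mathcal G_{Z_i})$$
for finite disjoint $F_0,F_1$. Let $Z=\bigcup_{i\in F_0}Z_i$ and force with the ccc poset $\mathbb S(\mathcal G_Z)$. In the extension, $\mathcal G_{Z_i}$ is separated for $i\in F_0$ and is a gap for $i\in F_1$. By Lemma 1(b) and (c), the displayed product is ccc there. Hence it is ccc in the ground model. ∎

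## 3. Random partial functions

Partition $\omega$ into consecutive intervals $L_n$ with $|L_n|=2^{3n+4}$. Let $J$ be a set of infinite cardinality $\kappa$. Represent $(\mathbb B_\kappa,\mu)$ as the measure algebra of
$$\prod_{(n,j)\in\omega\times J}(L_n\times2),$$
with the uniform measure on each factor. The coordinate $z=(n,j)$ has *level* $n$, and its random value is written $(u_z,v_z)$. An *assignment* $\sigma$ specifies the values of finitely many coordinates. We also write $\sigma$ for the corresponding event.

For $S\subseteq\omega\times J$ put $S(n)=\{j:(n,j)\in S\}$. Call $S$ a *slalom* if $|S(n)|\le2^n$ for all $n$. Two distinct coordinates $z,z'$ *collide* if $u_z=u_{z'}$. This can happen only if they have the same level. The union of two slaloms contains at most $2^{2n+1}$ unordered pairs of level $n$, and
$$\sum_{n\ge0}\frac{2^{2n+1}}{|L_n|}=\frac14. \tag{1}$$

For a ground model slalom $S$ define a name for a partial function:
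$$\dot f_S=\{(u_z,v_z): z\in S\text{ and }z\text{ collides with no other member of }S\}.$$
By (1) and Borel–Cantelli, almost surely only finitely many $z\in S$ are omitted. Therefore
$$S\subseteq^*S'\quad\Longrightarrow\quad\Vdash\dot f_S\subseteq^*\dot f_{S'}. \tag{2}$$
Every conflict of $\dot f_S$ and $\dot f_{S'}$ comes from a collision in $S\cup S'$.

**Lemma 4.** *Let $I$ be finite. For $i\in I$ let $p_i$ be an event, and let $\tau_i,\tau_i'$ be assignments of measure $d$ with a common domain $D_i$. Suppose that the $D_i$ form a $\Delta$-system, that all the assignments agree on its root, and that*
$$\mu(p_i\mid\tau_i)\ge\tfrac78,\qquad\mu(p_i\mid\tau_i')\ge\tfrac78.$$
*Then all but at most $128|I|/d$ ordered pairs $(i,j)$ of distinct indices satisfy*
$$\mu(p_i\wedge p_j\mid\tau_i\cup\tau_j')\ge\tfrac12.$$

*Proof.* Fix $i$ and let $P=\mu(\,\cdot\mid\tau_i)$. The events $\tau_j'$, $j\ne i$, are $P$-independent and have $P$-measure at least $d$. So the functions $g_j=1_{\tau_j'}/P(\tau_j')-1$ are orthogonal in $L^2(P)$, with $\|g_j\|_2^2\le1/d$. Moreover
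$$\int_{p_i}g_j\,dP=P(p_i\mid\tau_j')-P(p_i).$$
Suppose that $N$ indices $j\ne i$ satisfy $P(p_i\mid\tau_j')<3/4$. Summing over them and applying Cauchy–Schwarz gives $N/8\le\sqrt{N/d}$, so $N\le64/d$.

Symmetrically, for each $j$ at most $64/d$ indices $i\neq j$ satisfy $\mu(p_j\mid\tau_i\cup\tau_j')<3/4$. Every remaining pair is as required. ∎

Let $Y$ have regular uncountable cardinality. A family $(R_i)_{i\in Y}$ of slaloms is *wide* if every $X\subseteq Y$ with $|X|=|Y|$ satisfies
$$\Bigl|\bigcup_{i\in X}R_i(n)\Bigr|>2^{8n}\quad\text{for infinitely many }n.$$
Changing each $R_i$ by a finite set preserves wideness, since we can shrink $X$ so that all changes occur below one level.

**Proposition 5.** *Let $Y$ have regular uncountable cardinality. For $i\in Y$ let $S_i$ be a slalom and $p_i\in\mathbb B_\kappa$ be nonzero.*

(a) *There are $i\ne j$ and a nonzero $q\le p_i\wedge p_j$ forcing that $\dot f_{S_i}$ and $\dot f_{S_j}$ are compatible.*

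(b) *Suppose that $R_i\subseteq S_i$ and $(R_i)_{i\in Y}$ is wide. Then there are $i\ne j$, $z\in R_i$, $z'\in R_j$ and a nonzero $q\le p_i\wedge p_j$ forcing that $\dot f_{S_i}$ and $\dot f_{S_j}$ have exactly one conflict, namely $u_z=u_{z'}$.*

*Proof.* Approximating $p_i$ by a set depending on finitely many coordinates, choose an assignment $\sigma_i$ with
$$\mu(p_i\mid\sigma_i)>\tfrac{15}{16}.$$
Let $k_i$ exceed all levels in its domain. By averaging, we can keep this inequality while enlarging the domain by the finitely many members of $S_i$ of level below $k_i$. Now $\sigma_i$ decides the restriction of $\dot f_{S_i}$ to $\bigcup_{n<k_i}L_n$.

Pass to $X\subseteq Y$ with $|X|=|Y|$ such that, for $i\in X$:

* $k_i=k$ and $\mu(\sigma_i)=c$ are constant, and so is the decided restriction;
* the domains of the $\sigma_i$ form a $\Delta$-system, and the $\sigma_i$ agree on its root.

(a) Apply Lemma 4 with $\tau_i=\tau_i'=\sigma_i$ to a finite $I\subseteq X$ with $|I|>1+128/c$. We obtain $i\ne j$ with $\mu(p_i\wedge p_j\mid\sigma_i\cup\sigma_j)\ge1/2$. This conditioning does not affect levels $\ge k$. By (1), the conditional probability of a collision in $S_i\cup S_j$ at those levels is at most $1/4$. Let $q$ be the event that $p_i,p_j,\sigma_i,\sigma_j$ hold and there is no such collision. It is nonzero and forces compatibility.

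(b) Choose $n\ge k$ such that $|\bigcup_{i\in X}R_i(n)|>2^{8n}$ and
$$2^{4n-4}-1>2^{3n+12}/c+2^{n+1}. \tag{3}$$
Since $|R_i(n)|\le2^n$, we can successively choose $2^{7n}$ distinct indices $i\in X$ and pairwise distinct coordinates $z_i\in R_i$ of level $n$. For each of them, averaging gives $w_i\in L_n$ with
$$\mu(p_i\mid\sigma_i,\ u_{z_i}=w_i)>\tfrac{15}{16}.$$
On some set $I$ of $2^{4n-4}$ of these indices, $w_i$ has a constant value $w$. For $i\in I$ put
$$\tau_i=\sigma_i\cup\{z_i\mapsto(w,0)\},\qquad\tau_i'=\sigma_i\cup\{z_i\mapsto(w,1)\}.$$
The average of $\mu(p_i\mid\tau_i)$ and $\mu(p_i\mid\tau_i')$ exceeds $15/16$, so each exceeds $7/8$. Lemma 4 applies with $d=c\,2^{-3n-5}$, and has at most $|I|2^{3n+12}/c$ exceptional pairs. At most $|I|2^{n+1}$ ordered pairs satisfy $z_j\in S_i$ or $z_i\in S_j$. By (3) there are distinct $i,j\in I$ with
$$z_j\notin S_i,\qquad z_i\notin S_j,\qquad\mu(p_i\wedge p_j\mid\tau_i\cup\tau_j')\ge\tfrac12.$$

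Condition on $\tau_i\cup\tau_j'$. Each pair of coordinates of level $m\ge k$, other than $\{z_i,z_j\}$, contains an unassigned coordinate. It therefore collides with probability $1/|L_m|$. By (1) there is a nonzero event $q$ on which $p_i,p_j,\tau_i,\tau_j'$ hold and $\{z_i,z_j\}$ is the only collision in $S_i\cup S_j$ at levels $\ge k$.

Since $z_j\notin S_i$ and $z_i\notin S_j$, this $q$ forces $\dot f_{S_i}(w)=0$ and $\dot f_{S_j}(w)=1$. There is no other conflict at levels $\ge k$, and below level $k$ the two functions are equal. ∎

**Corollary 6.** *Let $\lambda$ be regular and uncountable, and let $(S_\alpha)_{\alpha<\lambda}$ be a $\subseteq^*$-increasing sequence of slaloms. Then $(\dot f_{S_\alpha})_{\alpha<\lambda}$ is forced to be a Souslin pregap. If the sequence is wide, the pregap is forced to be a gap.*

*Proof.* It is a pregap by (2). Suppose that $p$ forces $\dot X\subseteq\lambda$ to be uncountable. Then $p\wedge[\![\alpha\in\dot X]\!]\ne0$ for at least $\aleph_1$ many $\alpha$. Proposition 5(a) gives an extension of $p$ forcing that $\dot X$ contains a compatible pair.

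Suppose that the sequence is wide and $p$ forces that $\dot g$ separates the pregap. For each $\alpha$ choose $k_\alpha$ and a nonzero $p_\alpha\le p$ that decides $\dot f_{S_\alpha}{\restriction}k_\alpha$ and forces $\dot f_{S_\alpha}{\restriction}[k_\alpha,\omega)\subseteq\dot g$. On a set $Y$ of size $\lambda$, both $k_\alpha$ and the decided restriction are constant. For $\alpha,\beta\in Y$, the event $p_\alpha\wedge p_\beta$ then forces compatibility. This contradicts Proposition 5(b) with $R_\alpha=S_\alpha$. ∎

## 4. Proofs of Theorems A and B

By Maharam's theorem it suffices to treat $\mathbb B_\kappa$ for infinite $\kappa$.

**Lemma 7.** *Let $\lambda=\operatorname{add}(\mathcal N)$. There is a $\subseteq^*$-increasing sequence of slaloms $T_\alpha\subseteq\omega\times\omega$, $\alpha<\lambda$, such that every cofinal $X\subseteq\lambda$ satisfies $|\bigcup_{\alpha\in X}T_\alpha(n)|>2^{9n}$ for infinitely many $n$.*

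*Proof.* Call a slalom $T$ *thin* if $|T(n)|/2^n\to0$. We first show that any family $\mathcal T$ of fewer than $\lambda$ thin slaloms has a thin $\subseteq^*$-upper bound.

Since $|\mathcal T|<\mathfrak b$, we can dominate the moduli of convergence. This gives positive integers $h(n)\to\infty$ such that each $T\in\mathcal T$ satisfies $|T(n)|\le2^n/h(n)^2$ for almost all $n$. The maps $n\mapsto T(n)$ take values in the countable set $[\omega]^{<\omega}$, so one $\Phi$ of width $h$ captures them all. Then
$$T^*(n)=\bigcup\{s\in\Phi(n):|s|\le2^n/h(n)^2\}$$
has size at most $2^n/h(n)$ and defines the required bound.

Now take $x_\alpha\in\omega^\omega$, $\alpha<\lambda$, not all captured by any one $\Phi$ of width $2^{9n}$. Recursively choose a thin slalom $T_\alpha$ almost containing the graph of $x_\alpha$ and all earlier $T_\xi$. For cofinal $X$, the map $n\mapsto\bigcup_{\alpha\in X}T_\alpha(n)$ captures every $x_\xi$. This gives the conclusion. ∎

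**Proof of Theorem B.** Take $J=\kappa\supseteq\omega$ and apply Corollary 6 to the sequence of Lemma 7. ∎

**Proof of Theorem A.** By Proposition 3, applied in the extension, it suffices to add a free system.

*Step 1: a wide family of functions.* We find a set $K$ of size $\kappa$ and functions $y_\xi:\omega\to K$, $\xi<\omega_1$, such that every uncountable $X\subseteq\omega_1$ satisfies
$$|\{y_\xi(n):\xi\in X\}|>2^{8n}\quad\text{for infinitely many }n. \tag{4}$$
If $\kappa$ is uncountable, take $K=\kappa$ and $y_\xi(n)=\xi$. If $\kappa=\omega$, then $\operatorname{add}(\mathcal N)=\aleph_1$ by hypothesis. Take $K=[\omega]^{<\omega}$ and $y_\xi(n)=T_\xi(n)$ from Lemma 7. Then (4) holds because $|T_\xi(n)|\le2^n$.

*Step 2: coherent lists.* For $\alpha<\omega_1$ and $n<\omega$ we construct a finite injective sequence $t_\alpha(n)$ of ordinals below $\alpha$ such that:

* $|t_\alpha(n)|\le2^n$ for all $n$, and $|t_\alpha(n)|/2^n\to0$;
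* for each $\xi<\alpha$, the sequence $t_\xi(n)^\frown\xi$ is an initial segment of $t_\alpha(n)$ for almost all $n$.

Let $t_0(n)$ be empty. Put $t_{\alpha+1}(n)=t_\alpha(n)^\frown\alpha$ if $|t_\alpha(n)|<2^n$, and $t_{\alpha+1}(n)=t_\alpha(n)$ otherwise.

For a limit $\alpha$, take $\alpha_r$ increasing to $\alpha$. Choose $n_0<n_1<\cdots$ so that, for $n\ge n_r$, each of $t_{\alpha_0}(n),\dots,t_{\alpha_r}(n)$ is an initial segment of the next, and $|t_{\alpha_r}(n)|\le2^n/(r+1)$. Let $t_\alpha(n)=t_{\alpha_r}(n)$ for $n_r\le n<n_{r+1}$, and let $t_\alpha(n)$ be empty for $n<n_0$. Both requirements are preserved.

*Step 3: the system.* Let $J=\omega\times K$. Let $S_\alpha$ consist of the coordinates
$$\bigl(n,(m,y_\xi(n))\bigr),\quad\text{where $\xi$ is the entry of $t_\alpha(n)$ in position $m$}.$$
Give this member of $S_\alpha$ the label $\xi$. Each $S_\alpha$ is a slalom. If $\alpha<\beta$, almost every member of $S_\alpha$ belongs to $S_\beta$ with the same label. For $\xi<\alpha$, the set $R_{\alpha,\xi}$ of members of $S_\alpha$ labelled $\xi$ satisfies
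$$R_{\alpha,\xi}=^*\bigl\{\bigl(n,(|t_\xi(n)|,y_\xi(n))\bigr):n<\omega\bigr\}. \tag{5}$$

In the extension let $f_\alpha=f_{S_\alpha}$. For $u\in\operatorname{dom}f_\alpha$, let $l_\alpha(u)$ be the label of the unique $z\in S_\alpha$ with $u_z=u$. By Corollary 6, $(f_\alpha)$ is a Souslin pregap. Condition (F1) follows from the preceding paragraph, since each $S_\alpha$ has only finitely many collisions.

To verify (F2), suppose that $p$ forces that $\dot Y\subseteq\omega_1$ is uncountable and that $\xi<\dot\alpha_\xi<\omega_1$ for $\xi\in\dot Y$. For uncountably many $\xi$, choose a nonzero $p_\xi\le p$ forcing $\xi\in\dot Y$ and deciding $\dot\alpha_\xi=\alpha_\xi$. By (4) and (5), the family of slaloms $R_{\alpha_\xi,\xi}\subseteq S_{\alpha_\xi}$ is wide. Proposition 5(b) gives distinct $\xi,\eta$ and a nonzero $q\le p_\xi\wedge p_\eta$ forcing the conclusion of (F2). ∎

**Proof of the Corollary.** We use the same transfer as [H3]. By Ulam's theorem there is a cardinal $\kappa>\omega_1$ with an atomless $\kappa$-additive probability measure on $\mathcal P(\kappa)$. Its measure algebra is nowhere separable [GS]. If $G$ is generic for this algebra, the generic ultrapower gives an elementary embedding $j:V\to M$, where $M\subseteq V[G]$ is transitive and closed under $\kappa$-sequences in $V[G]$ [So].

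We have shown that $V[G]$ contains a free system. By closure, it belongs to $M$ and is a free system there. By elementarity $V$ contains one, and Proposition 3 applies. ∎

## 5. Proof of Theorem C

Theorem A gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. The implication $(3)\Rightarrow(1)$ follows from the next proposition, applied to a separable principal ideal. It is a counterpart of Hirschorn's theorem under Martin's Axiom [H1]. The ideal in its proof is a Boolean-valued version of the one in [AT].

**Proposition 8.** *Assume $(*)$ and $\operatorname{add}(\mathcal N)>\aleph_1$. Then every separable measure algebra forces that no $\omega_1$-gap is Souslin.*

*Proof.* Restricting to a condition, assume that $(\dot f_\alpha)_{\alpha<\omega_1}$ is forced to be a gap. For names of partial functions put
$$C_k(\dot f,\dot h)=[\![\dot f\text{ and }\dot h\text{ have no conflict in }[k,\omega)]\!],$$
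and write $C_k(\alpha,\beta)=C_k(\dot f_\alpha,\dot f_\beta)$.

*Step 1: a P-ideal.* Let $\mathcal I$ consist of the countable $A\subseteq\omega_1$ such that, for all $\beta<\omega_1$ and all $k$, almost surely only finitely many of the events $C_k(\alpha,\beta)$, $\alpha\in A\cap\beta$, occur.

If $A\subseteq\delta$, it suffices to check $\beta\le\delta$. Indeed, let $\beta>\delta$. In any extension there is $k'\ge k$ with $f_\delta{\restriction}[k',\omega)\subseteq f_\beta$, and then $C_k(\alpha,\beta)$ implies $C_{k'}(\alpha,\delta)$ for all $\alpha$.

Given $A_n\in\mathcal I$, choose $\delta<\omega_1$ containing them all, and enumerate $(\delta+1)\times\omega$ as $(\beta_m,k_m)_{m<\omega}$. Choose cofinite $A_n'\subseteq A_n$ with
$$\mu\Bigl(\bigvee_{\alpha\in A_n'\cap\beta_m}C_{k_m}(\alpha,\beta_m)\Bigr)<2^{-n}\qquad(m\le n).$$
By Borel–Cantelli, $\bigcup_nA_n'\in\mathcal I$. So $\mathcal I$ is a P-ideal.

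Suppose that all countable subsets of some uncountable $X$ lie in $\mathcal I$. In the extension, each $f_\beta$ is then compatible with only finitely many $f_\alpha$, $\alpha\in X\cap\beta$. By the free set lemma the gap is not Souslin, as desired.

By $(*)$, it remains to derive a contradiction from an uncountable $X$ with no infinite subset in $\mathcal I$.

*Step 2: a condition below which conflicts are improbable.* Identify the space of partial functions with $3^\omega$. Since the algebra is separable, names for partial functions, modulo almost sure equality, form a Polish space under convergence in measure. A conflict is witnessed on a finite interval, so
$$(\dot f',\dot h')\to(\dot f,\dot h)\quad\Longrightarrow\quad\mu\bigl(C_k(\dot f',\dot h')\setminus C_k(\dot f,\dot h)\bigr)\to0. \tag{6}$$
In particular $\varphi_k=\mu\circ C_k$ is upper semicontinuous.

Let $K$ be the closure of $\{\dot f_\alpha:\alpha\in X\}$. After discarding countably many members of $X$, we may assume that each open set meeting $K$ contains $\dot f_\alpha$ for uncountably many $\alpha\in X$. Then, for a club of limit ordinals $\delta$, the set $\{\dot f_\alpha:\alpha\in X\cap(\gamma,\delta)\}$ is dense in $K$ for every $\gamma<\delta$.

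For each such $\delta$ there are $k$ and $\gamma<\delta$ such that
$$\mu(C_k(\alpha,\delta))\ge2^{-k}\quad\text{for all }\alpha\in X\cap(\gamma,\delta).$$
Otherwise we could choose $\alpha_n\in X$ increasing to $\delta$ with $\mu(C_n(\alpha_n,\delta))<2^{-n}$. Then $\{\alpha_n:n<\omega\}$ would be in $\mathcal I$ by Borel–Cantelli. By upper semicontinuity, $\varphi_k(\dot f,\dot f_\delta)\ge2^{-k}$ for all $\dot f\in K$.

Choose an uncountable set $Y$ of such $\delta$ with the same $k$. Discard countably many of its members as we did for $X$, and let $K'$ be the closure of $\{\dot f_\delta:\delta\in Y\}$. Then $\varphi_k\ge2^{-k}$ on $K\times K'$.

By Baire's theorem, the upper semicontinuous function $\varphi_k{\restriction}(K\times K')$ has a point of continuity $(\dot f,\dot h)$. Put $p=C_k(\dot f,\dot h)\ne0$. For every event $C$,
$$\mu(p\setminus C)=\mu(p)-\mu(C)+\mu(C\setminus p).$$
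By continuity and (6), $\mu(p\setminus C_k(\dot f',\dot h'))\to0$ as $(\dot f',\dot h')\to(\dot f,\dot h)$ within $K\times K'$. Hence for each $n$ there are uncountable $X_n\subseteq X$ and $Y_n\subseteq Y$ with
$$\mu(p\setminus C_k(\alpha,\beta))<8^{-n}\qquad(\alpha\in X_n,\ \beta\in Y_n). \tag{7}$$

*Step 3: separating the gap below $p$.* For each $\xi<\omega_1$ and $n$, choose $\alpha\in X_n$ and $\beta\in Y_n$ above $\xi$. Then choose $m_\xi(n)\ge k$ such that
$$\dot f_\xi{\restriction}[m_\xi(n),\omega)\subseteq\dot f_\alpha\cap\dot f_\beta$$
holds with probability greater than $1-8^{-n}$. Since $\mathfrak b>\aleph_1$, there are an uncountable $U\subseteq\omega_1$ and a strictly increasing $m\in\omega^\omega$ with $m_\xi(n)\le m(n)$ for all $\xi\in U$ and all $n$. By (7),
$$\mu(p\setminus C_{m(n)}(\xi,\eta))<3\cdot8^{-n}\qquad(\xi,\eta\in U). \tag{8}$$

Let $I_n=[m(n),m(n+1))$. By separability there are a countable $U_0\subseteq U$ and functions $\pi_\xi:\omega\to U_0$, for $\xi\in U$, such that
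$$\mu[\![\dot f_\xi{\restriction}I_n\ne\dot f_{\pi_\xi(n)}{\restriction}I_n]\!]<2^{-n}.$$
Since $\operatorname{add}(\mathcal N)>\aleph_1$, one $\Phi$ of width $2^n$, with $\Phi(n)\subseteq U_0$, captures all the $\pi_\xi$. Put
$$\dot g=\bigcup_n\ \bigcup_{\eta\in\Phi(n)}\dot f_\eta{\restriction}I_n.$$
By Borel–Cantelli, $\dot f_\xi\subseteq^*\dot g$ is forced for each $\xi\in U$, and hence for each $\xi<\omega_1$.

By (8), the probability that $p$ holds and $\dot g\cap(I_n\times2)$ is not a function is at most $4^n\cdot3\cdot8^{-n}$. This is summable. So $p$ forces that $\dot g$ becomes a function after finitely many points are removed. That function separates the gap, a contradiction. ∎

## 6. Proof of Theorem D

**Lemma 9.** *Suppose that a measure algebra forces $(\dot f_\alpha)_{\alpha<\omega_1}$ to be a gap. For every uncountable $X\subseteq\omega_1$ and $\varepsilon>0$, there is a finitely supported probability $w$ on $X$ such that every name $\dot g$ for a partial function satisfies*
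$$\sum_\alpha w(\alpha)\,\mu[\![\dot f_\alpha\subseteq\dot g]\!]\le\varepsilon.$$

*Proof.* Let $M$ be the set of families $\nu=(\nu_s)_{s\in2^{<\omega}}$ in $L^2(\mu)$ with
$$\nu_s\ge0,\qquad\nu_\emptyset=1,\qquad\nu_s=\nu_{s^\frown0}+\nu_{s^\frown1}.$$
It is convex, and it is compact in the product of the weak topologies. Viewing random variables as names for reals, each $\nu\in M$ names a Borel probability measure on $2^\omega$. Let $\dot E_\alpha$ name the closed set of total extensions of $\dot f_\alpha$, and put
$$\psi_\alpha(\nu)=\int\nu(\dot E_\alpha)\,d\mu=\lim_m\sum_{s\in2^m}\int_{[\![\dot f_\alpha\restriction m\subseteq s]\!]}\nu_s\,d\mu.$$
This is a decreasing limit of continuous affine functions. So $\psi_\alpha$ is affine and upper semicontinuous.

Fix $\nu\in M$. In the extension, only countably many $E_\alpha$ have positive $\nu$-measure. Otherwise, by Knaster's property, uncountably many would pairwise intersect, and the union of the corresponding $f_\alpha$ would separate the gap. By the ccc, $\psi_\alpha(\nu)=0$ for all but countably many $\alpha$.

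The closed sets $\{\psi_\alpha\ge\varepsilon\}$, $\alpha\in X$, therefore have empty intersection. By compactness, so do those indexed by some finite $F\subseteq X$. Thus the convex set
$$\{(\psi_\alpha(\nu))_{\alpha\in F}:\nu\in M\}\subseteq\mathbb R^F$$
misses the open orthant $(\varepsilon,\infty)^F$. A separating hyperplane gives a probability $w$ on $F$ with $\sum_\alpha w(\alpha)\psi_\alpha(\nu)\le\varepsilon$ for all $\nu\in M$. Apply this to the point mass at a total extension of $\dot g$. ∎

**Proof of Theorem D(a).** Restricting to a condition, assume that $(\dot f_\alpha)_{\alpha<\omega_1}$ is forced to be a gap. Put $\theta(\alpha,\beta)=\mu[\![\dot f_\alpha\subseteq\dot f_\beta]\!]$. Let $\mathcal J$ be the ideal of countable $A\subseteq\omega_1$ with
$$\sum_{\alpha\in A}\theta(\alpha,\beta)<\infty\quad\text{for all }\beta<\omega_1.$$

To see that $\mathcal J$ is a P-ideal, take $A_n\in\mathcal J$ and enumerate each of them. Choose $h_\beta(n)$ so that deleting the first $h_\beta(n)$ members of $A_n$ leaves a sum below $2^{-n}$ for $\beta$. Since $\mathfrak b>\aleph_1$, one $h$ eventually dominates every $h_\beta$. Delete the first $h(n)$ members of each $A_n$. The union of the remaining sets is in $\mathcal J$.

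Next let $X\subseteq\omega_1$ be uncountable. Use Lemma 9 with $\varepsilon=2^{-n}$ to choose probabilities $w_n$ on $X$ with pairwise disjoint finite supports. For each $\beta$, the sum $\sum_n\theta(\alpha_n,\beta)$ has finite expectation when $(\alpha_n)$ is distributed according to $\prod_nw_n$. So it is almost surely finite. Since $\operatorname{add}(\mathcal N)>\aleph_1$, one sequence $(\alpha_n)$ works for all $\beta$. Thus $X$ has an infinite subset in $\mathcal J$.

By $(*)$ there is an uncountable $X$ all of whose countable subsets are in $\mathcal J$. By Borel–Cantelli, it is forced that for each $\beta$ only finitely many $\alpha\in X\cap\beta$ satisfy $f_\alpha\subseteq f_\beta$. By the free set lemma, the gap is not a T-gap. ∎

**Proof of Theorem D(b).** We build a wide chain of slaloms with no uncountable $\subseteq$-antichain. This follows the idea of the CH tower of van Douwen and Kunen [DK].

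For $S\subseteq\omega\times\omega$ let $\rho(S)=\sum_n2^{-n}|S(n)|$. The set $\mathcal L=\{S:\rho(S)<\infty\}$ is a Polish space with metric $\rho(S\triangle S')$. Using CH, enumerate $\omega^\omega$ as $(x_\alpha)_{\alpha<\omega_1}$ and the countable subsets of $\mathcal L$ as $(D_\alpha)_{\alpha<\omega_1}$. We choose $T_\alpha$ with $\rho(T_\alpha)\le1$, hence a slalom, such that:

* $T_\alpha$ almost contains the graph of $x_\alpha$ and each $T_\xi$, $\xi<\alpha$;
* for each $\xi<\alpha$, either $T_\alpha\notin\overline{D_\xi}$ or $T_\alpha$ contains a member of $D_\xi$ as a subset.

For $S\in\mathcal L$ and $\varepsilon>0$ consider the closed set
$$N(S,\varepsilon)=\{S'\supseteq S:\rho(S'\setminus S)\le\varepsilon\}.$$
Given one requirement, we can shrink $N(S,\varepsilon)$ to a set of the same form, with arbitrarily small second parameter, all of whose members satisfy it. To almost contain a given member of $\mathcal L$, add to $S$ a tail of it of weight below $\varepsilon/2$. To handle $D_\xi$, just decrease $\varepsilon$ if $S\notin\overline{D_\xi}$. Otherwise add to $S$ a member of $D_\xi$ within distance $\varepsilon/2$ of $S$.

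Starting from $N(\emptyset,1)$, meet the countably many requirements in turn, with the second parameter tending to $0$. Take $T_\alpha$ in the intersection.

The sequence $(T_\alpha)$ is wide, because the union of any uncountable subfamily captures all of $\omega^\omega$. By Corollary 6, $\mathbb B_\kappa$ forces that $(\dot f_{T_\alpha})$ is a gap.

Every uncountable $X\subseteq\omega_1$ in the ground model contains $\alpha<\beta$ with $T_\alpha\subseteq T_\beta$. To see this, choose $\gamma<\omega_1$ such that $\{T_\alpha:\alpha\in X\cap\gamma\}$ is dense in $\{T_\alpha:\alpha\in X\}$. This countable set is some $D_\xi$, and any $\beta\in X$ above $\gamma$ and $\xi$ works.

Finally, suppose that $p$ forces $\dot X\subseteq\omega_1$ to be uncountable. For uncountably many $\alpha$, choose $k_\alpha$ and a nonzero $p_\alpha\le p$ that:

* forces $\alpha\in\dot X$;
* forces that $T_\alpha$ has no collisions at levels $\ge k_\alpha$;
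* decides $\dot f_{T_\alpha}$ on $\bigcup_{n<k_\alpha}L_n$.

Pass to an uncountable set on which $k_\alpha$ and the decided restriction are constant and the $p_\alpha$ are pairwise compatible. Choose $\alpha<\beta$ in this set with $T_\alpha\subseteq T_\beta$. Then $p_\alpha\wedge p_\beta$ forces $\alpha,\beta\in\dot X$ and $\dot f_{T_\alpha}\subseteq\dot f_{T_\beta}$. So the gap is a T-gap. ∎
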